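\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\shu}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\field}{\Bbbk}

\begin{document}
\title[Uniform block permutations as words]{Words of blocks and the Hopf algebra of uniform block permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}[c]{340pt}
\small
{\sc Abstract.}
Aguiar and Orellana proved that uniform block permutations span a self-dual, free, and cofree Hopf algebra, in which permutations and symmetric functions in non-commuting variables embed. We give a short proof of all these statements, over any commutative ring. A uniform block permutation is written as one word whose letters are its blocks. The bialgebra axiom is then inherited from the shuffle algebra, and freeness follows by inspecting a prefix.
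\end{minipage}\vspace{20pt}\\

\begin{minipage}[c]{340pt}
\small
{\sc R\'esum\'e.}
Aguiar et Orellana ont montr\'e que les permutations de blocs uniformes engendrent une alg\`ebre de Hopf autoduale, libre et colibre, o\`u se plongent les permutations et les fonctions sym\'etriques en variables non commutatives. Nous en donnons une preuve courte, sur tout anneau commutatif. Chaque permutation de blocs uniforme s'\'ecrit comme un mot dont les lettres sont ses blocs. L'axiome de big\`ebre provient alors de l'alg\`ebre de m\'elange, et la libert\'e de l'examen d'un pr\'efixe.
\end{minipage}
\end{center}

\section{Uniform block permutations and words}

\subsection{The theorem of Aguiar and Orellana}\label{S:theorem}

Fix a commutative ring $\field$ and write $[n]:=\{1,\ldots,n\}$. The definitions in this subsection come from~\cite{ao05,ao08}.

Let $P_n$ be the set of \emph{uniform block permutations} of $[n]$: the bijections $f:\calA\to\calB$ between two set partitions of $[n]$ such that $|f(A)|=|A|$ for every block $A\in\calA$. The inverse bijection is $\tilde f\in P_n$, and the only element of $P_0$ is $\emptyset$. We regard $\sigma\in S_n$ as the element $\{i\}\mapsto\{\sigma(i)\}$ of $P_n$. Permutations act on both sides of $P_n$:
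\[\sigma\cdot f: A\mapsto \sigma(f(A))\,,\qquad f\cdot\sigma^{-1}:\sigma(A)\mapsto f(A)\,.\]
For $f\in P_p$ and $g\in P_q$, the element $f\times g\in P_{p+q}$ agrees with $f$ on the domain of $f$, and sends $A+p$ to $g(A)+p$ for $A$ in the domain of $g$. Let $\Sh(p,q)$ consist of the permutations in $S_{p+q}$ that increase on $[p]$ and on its complement.

On $\calP:=\bigoplus_{n\geq 0}\field P_n$ define
\begin{equation}\label{E:def}
f\ast g:=\sum_{\xi\in\Sh(p,q)}\xi\cdot(f\times g)\,,\qquad
\Delta(h):=\sum_{h=(f\times g)\cdot\xi^{-1}}f\otimes g\,.
\end{equation}
For $h:\calA\to\calB$ in $P_n$, the second sum is over all solutions $(f,g,\xi)\in P_p\times P_q\times\Sh(p,q)$ with $p+q=n$. In~\cite{ao05} it is indexed by the \emph{breaking points} of $h$, those $p$ for which $[p]$ is a union of blocks of $\calB$. The proof of Lemma~\ref{L:words} shows that this is the same sum. Finally, let $\varepsilon:\calP\to\field$ extract the coefficient of $\emptyset$, and let $Z_\calA$ be the sum of the uniform block permutations with domain $\calA$.

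\begin{theorem}[Aguiar and Orellana]\label{T:main}\
\begin{enumerate}
\item[(a)] $(\calP,\ast,\emptyset,\Delta,\varepsilon)$ is a graded connected Hopf algebra.
\item[(b)] Its graded dual $\calP^*$, with dual basis $\{f^*\}$, is isomorphic to $\calP$ as a graded Hopf algebra by means of $f^*\mapsto\tilde f$.
\item[(c)] The algebra $\calP$ is free, and the graded coalgebra $\calP$ is cofree.
\item[(d)] The permutations span a Hopf subalgebra, which is that of Malvenuto and Reutenauer. The elements $Z_\calA$ span a Hopf subalgebra isomorphic to that of symmetric functions in non-commuting variables.
\end{enumerate}
\end{theorem}

Here \emph{cofree} means isomorphic to $\bigoplus_{k\geq0}V^{\otimes k}$ with the deconcatenation coproduct, for some positively graded module $V$.

Aguiar and Orellana obtain (a) by matching the summands of $\Delta(f)\ast\Delta(g)$ with those of $\Delta(f\ast g)$ through factorizations of shuffles. For (c) they use the monoid structure of $P_n$ and coset representatives of parabolic subgroups to define a weak order on $P_n$, and from it a multiplicative basis. One can also work with Hopf monoids in species. Freeness over a field then comes from a theorem of Livernet~\cite{li}, which Aguiar and Mahajan~\cite[Section 3.3]{am} derive from the rigidity theorem of Loday and Ronco~\cite{lr}.

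The proof below needs none of these tools. Its one outside ingredient is that a graded connected bialgebra has an antipode~\cite[Section 1.4]{gr}. The ideas it borrows are credited in Remarks~\ref{R:words} and~\ref{R:free}.

\subsection{Words of blocks}

A \emph{letter} is a non-empty finite set of positive integers, and a \emph{word} is a finite sequence of letters. The \emph{support} of a word $w$ is the union of its letters. Adding $p$ to every integer in $w$ produces the word $w^{+p}$.

Call $w$ \emph{complete} if its distinct letters are disjoint and each of its letters $A$ occurs exactly $|A|$ times. The support of a complete word of length $n$ has $n$ elements. If it is $[n]$, the word is \emph{standard}.

Given $f\in P_n$, write each block $A$ of its domain in the positions that belong to $f(A)$. The result is a standard word of length $n$, and each such word arises from exactly one $f$. \emph{From now on we identify $f$ with this word.} For instance, omitting the braces and commas within a letter,
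\[\{1,4\}\mapsto\{1,3\},\quad \{2\}\mapsto\{4\},\quad \{3\}\mapsto\{2\}
\qquad\text{is}\qquad (14,3,14,2)\,.\]

If $w$ is complete of length $n$, its \emph{standardization} $\st(w)\in P_n$ is obtained by applying to all letters the increasing bijection from the support onto $[n]$. We set
\[\st(w):=0\quad\text{if $w$ is not complete,}\]
and extend $\st$ linearly. Note that $\st(w^{+p})=\st(w)$ for every word $w$.

\subsection{Shuffles and cuts}

The shuffle product $u\shu v$ of two words is the sum over all ways of interleaving them. It is associative, since either bracketing of three words lists their interleavings. Let $\delta(w):=\sum_{w=uv}u\otimes v$ be the sum of the cuts of $w$, empty pieces allowed. To interleave $x$ and $y$ and then cut is the same as to cut $x$ and $y$ and then interleave the two left pieces and the two right pieces. This is the classical identity~\cite[Chapter 1]{r}
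\begin{equation}\label{E:shuffle}
\delta(x\shu y)=\sum_{x=uu',\ y=vv'}(u\shu v)\otimes(u'\shu v')\,.
\end{equation}

\begin{lemma}\label{L:words}
For $f\in P_p$, $g\in P_q$, and $h\in P_n$,
\[f\times g=f\,g^{+p}\,,\qquad f\ast g=f\shu g^{+p}\,,\qquad
\Delta(h)=\sum_{h=uv}\st(u)\otimes\st(v)\,.\]
\end{lemma}
\begin{proof}
The first formula restates the definition of $f\times g$. The left action of $\xi$ moves the letter in position $j$ to position $\xi(j)$, which gives the second.

The right action of $\xi^{-1}$ replaces each letter $A$ by $\xi(A)$. Write $h=uv$ with $u$ of length $p$. The equation $h=(f\times g)\cdot\xi^{-1}$ says that $u$ and $v$ arise from $f$ and $g$ by the increasing relabelings $i\mapsto\xi(i)$ and $i\mapsto\xi(p+i)$. This requires $u$ and $v$ to be complete. That happens exactly when they share no letter, that is, when $p$ is a breaking point. In this case their supports are complementary and there is exactly one solution: $f=\st(u)$, $g=\st(v)$, and $\xi$ is the shuffle that maps $[p]$ onto the support of $u$.
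\end{proof}

For example, with $h=(14,3,14,2)$,
\begin{align*}
(12,12)\ast(1)&=(12,12,3)+(12,3,12)+(3,12,12)\,,\\
\Delta(h)&=\emptyset\otimes h+(13,2,13)\otimes(1)+h\otimes\emptyset\,.
\end{align*}
The two cuts of $h$ that separate the copies of $14$ contribute $0$.

\section{The structure of the Hopf algebra}

This section proves parts (a), (b), and (c) of Theorem~\ref{T:main}. Duality comes first, because it turns each statement about the product into one about the coproduct.

\subsection{Inversion and duality}

\begin{lemma}\label{L:dual}
Identify the graded modules $\calP^*$ and $\calP$ by $f^*\mapsto\tilde f$. Then $\ast$ and $\Delta$ are transposes of each other, and so are the unit and the counit.
\end{lemma}
\begin{proof}
Inverting both sides shows that
\[h=\xi\cdot(f\times g)\iff \tilde h=(\tilde f\times\tilde g)\cdot\xi^{-1}\,.\]
By~\eqref{E:def}, the coefficient of $h$ in $f\ast g$ is therefore that of $\tilde f\otimes\tilde g$ in $\Delta(\tilde h)$. Since inversion is an involution, this is the first claim. The second holds because $\varepsilon=\emptyset^*$.
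\end{proof}

\subsection{Standardization and the bialgebra axioms}

The point of the next lemma is that the words need not be complete.

\begin{lemma}\label{L:st}
Let $u$ and $v$ be words such that every integer in $u$ is smaller than every integer in $v$. Then
\[\st(u\shu v)=\st(u)\ast\st(v)\,.\]
\end{lemma}
\begin{proof}
The supports are disjoint, so an interleaving of $u$ and $v$ is complete if and only if both $u$ and $v$ are. If one of them is not, both sides vanish. Otherwise, all interleavings are standardized by the same relabeling. It turns $u$ into $\st(u)$ and $v$ into $\st(v)^{+p}$, where $p$ is the length of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a) and (b)]
Let $f\in P_p$, $g\in P_q$, and $h\in P_n$. Both $(f\ast g)\ast h$ and $f\ast(g\ast h)$ equal $f\shu g^{+p}\shu h^{+(p+q)}$, and $\emptyset$ is a unit. By Lemma~\ref{L:dual}, $\Delta$ is coassociative with counit $\varepsilon$. By Lemma~\ref{L:words}, identity~\eqref{E:shuffle}, and Lemma~\ref{L:st},
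\begin{align*}
\Delta(f\ast g)&=(\st\otimes\st)\,\delta(f\shu g^{+p})\\
&=\sum\st(u\shu v)\otimes\st(u'\shu v')\\
&=\sum\bigl(\st(u)\ast\st(v)\bigr)\otimes\bigl(\st(u')\ast\st(v')\bigr)
=\Delta(f)\ast\Delta(g)\,,
\end{align*}
where the sums are over all cuts $f=uu'$ and $g^{+p}=vv'$. Clearly $\Delta(\emptyset)=\emptyset\otimes\emptyset$, $\varepsilon$ is multiplicative, and all the maps preserve degrees. So $\calP$ is a graded connected bialgebra, hence a Hopf algebra. Lemma~\ref{L:dual} now gives (b).
\end{proof}

\begin{rem}\label{R:words}
When all letters are singletons, this is the familiar computation for the Hopf algebra of permutations~\cite{mr}. The closest earlier use of repeated letters known to us is Hazewinkel's double word Hopf algebra~\cite[Section 7]{h1},~\cite{h2}. Its basis consists of pairs of words on the same symbols, up to renaming. The product shuffles the lower words, the coproduct runs over the ``good cuts'' of the lower word, and duality exchanges the two words. Uniform block permutations correspond to the pairs in which each symbol occurs equally often in both words. Maurice~\cite{ma} also describes $\calP$ by words, realizing it by non-commutative polynomials in bi-letters.

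The simplification here comes from using the blocks themselves as letters. A letter then records how often it should occur, so $\st$ can annihilate the pieces of a bad cut without knowing which word they came from. We may thus sum over all cuts and apply~\eqref{E:shuffle} as it stands. The breaking points of a shuffle never have to be determined.
\end{rem}

\subsection{Connected words and freeness}

The \emph{head} of a non-empty standard word is its shortest non-empty standard prefix. The word is \emph{connected} if it equals its head. For instance, the head of $(12,12,3)$ is $(12,12)$, while $(12,3,12)$ and $(3,12,12)$ are connected.

Suppose $h\in P_n$ has head $c\in P_p$. Then $c$ is connected and contains all occurrences of its letters in $h$. The rest of $h$ is thus complete with support $[n]\setminus[p]$, so $h=c\times g$ for a unique $g\in P_{n-p}$. Conversely, if $c$ is connected then it is the head of $c\times g$. Therefore
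\begin{equation}\label{E:head}
(c,g)\mapsto c\times g
\end{equation}
is a bijection from the pairs with $c$ connected and $g$ standard onto the non-empty standard words.

\begin{lemma}\label{L:head}
If $c\in P_p$ is connected and $g\in P_q$, then
\[c\ast g=c\times g+(\text{a sum of words whose heads are longer than $c$})\,.\]
\end{lemma}
\begin{proof}
Suppose an interleaving of $c$ and $g^{+p}$ has a head of length $i\leq p$. The head has support $[i]\subseteq[p]$, so it uses no letter of $g^{+p}$. It is then a prefix of $c$, and since $c$ is connected, it is all of $c$. The only interleaving that begins with $c$ is $c\,g^{+p}$.
\end{proof}

\begin{theorem}\label{T:free}
The connected words freely generate the algebra $\calP$. The graded coalgebra $\calP$ is cofree.
\end{theorem}
\begin{proof}
Fix $n\geq1$ and list $P_n$ by increasing length of the head. By~\eqref{E:head} and Lemma~\ref{L:head}, the products $c\ast g$ of degree $n$, with $c$ connected and $g$ standard, are expressed in the basis $P_n$ by a square unitriangular matrix. Hence they form a basis of $\field P_n$. Each $g$ has degree less than $n$. By induction on $n$, the products $c_1\ast\cdots\ast c_k$ of connected words of total length $n$ also form a basis. In other words, $\calP$ is the tensor algebra on the span $W$ of the connected words.

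The module $W$ is free of finite rank in each degree, so the graded dual of this algebra is $\bigoplus_{k\geq0}(W^*)^{\otimes k}$ with the deconcatenation coproduct. By Lemma~\ref{L:dual}, this coalgebra is isomorphic to $\calP$.
\end{proof}

This proves part (c). It also shows that the primitive elements form a module isomorphic to $W^*$. Thus their dimensions $1,2,11,98,1202,19052,\ldots$, computed in~\cite{ao05}, count connected words.

\begin{rem}\label{R:free}
The choice of generators follows Poirier and Reutenauer~\cite{pr}, who showed that connected permutations freely generate the algebra of permutations. Duchamp, Hivert, and Thibon~\cite{dht} compare shifted shuffles with shifted concatenations of permutations by triangularity in the lexicographic order. Analogous generators for species appear in~\cite[Theorem 3.8]{am}. Lemma~\ref{L:head} is a variant of the triangularity argument that splits off one factor only and compares a single integer, the length of the head.
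\end{rem}

\section{Permutations and symmetric functions in non-commuting variables}

It remains to prove part (d). A graded subbialgebra of $\calP$ is connected, hence a Hopf subalgebra, so only products and coproducts need to be examined.

The word of $\sigma\in S_n$ is $(\sigma^{-1}(1),\ldots,\sigma^{-1}(n))$, and these are the standard words whose letters are singletons. Shifting, interleaving, cutting, and standardizing do not change the sizes of letters. On such words, the formulas of Lemma~\ref{L:words} are the shifted shuffle and the standardized deconcatenation of~\cite{mr}. We have proved the following.

\begin{prop}
The span $\calS$ of the permutations is a Hopf subalgebra of $\calP$, namely the Hopf algebra of Malvenuto and Reutenauer.
\end{prop}

The algebra $\Pi$ of symmetric functions in non-commuting variables goes back to Wolf~\cite{w}; see Rosas and Sagan~\cite{rs} for its bases, and Bergeron, Reutenauer, Rosas, and Zabrocki~\cite{brrz} for its coproduct. It has a basis indexed by the set partitions $\calA$ of $[n]$, $n\geq0$. The element $p_\calA$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ for which $j\mapsto i_j$ is constant on each block of $\calA$.

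For a finite set $S$ of disjoint letters, let $\st(S)$ be the set partition obtained by relabeling their union increasingly by $1,2,\ldots$\,. For set partitions $\calA$ of $[n]$ and $\calB$ of $[m]$, let $\calA\times\calB:=\calA\cup\{B+n\mid B\in\calB\}$. The product of $\Pi$ concatenates monomials. The coproduct replaces the alphabet by two mutually commuting copies of it, and each block chooses one copy. Thus
\begin{equation}\label{E:Pi}
p_\calA\,p_\calB=p_{\calA\times\calB}\,,\qquad
\Delta(p_\calA)=\sum_{S\sqcup T=\calA}p_{\st(S)}\otimes p_{\st(T)}\,.
\end{equation}

\begin{theorem}
The span $\calZ$ of the elements $Z_\calA$ is a Hopf subalgebra of $\calP$, and $Z_\calA\mapsto p_\calA$ identifies it with the graded Hopf algebra $\Pi$.
\end{theorem}
\begin{proof}
The $Z_\calA$ are sums over disjoint non-empty sets of basis elements, so they form a basis of a direct summand of $\calP$. We check that they satisfy~\eqref{E:Pi}.

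For a finite set $S$ of disjoint letters, let $z_S$ be the sum of the complete words whose set of letters is $S$. Then $Z_\calA=z_\calA$ and $\st(z_S)=Z_{\st(S)}$. Let $\calA$ be a set partition of $[n]$. Each term of $z_{\calA\times\calB}$ is, in exactly one way, an interleaving of a term of $z_\calA$ with a term of $z_\calB$ shifted by $n$. Hence $Z_\calA\ast Z_\calB=Z_{\calA\times\calB}$.

For complete words $u$ and $v$, the word $uv$ is a term of $z_\calA$ if and only if their sets of letters $S$ and $T$ satisfy $S\sqcup T=\calA$. By Lemma~\ref{L:words},
\[\Delta(Z_\calA)=\sum_{S\sqcup T=\calA}\st(z_S)\otimes\st(z_T)
=\sum_{S\sqcup T=\calA}Z_{\st(S)}\otimes Z_{\st(T)}\,.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\end{document}
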